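# Extreme rotational events in a forced-damped pendulum: proof of an interior crisis and of the exponential law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pal, Ray, Nag Chowdhury and Ghosh found numerically that a damped pendulum under dc and ac torque produces extreme rotational events after an interior crisis. The events came with phase slips, and their intervals fitted an exponential distribution. We prove that this scenario occurs in the same differential equation, for small ac torque and a dc torque near the separatrix value. The proof covers every damping that admits a rotating separatrix, at all sufficiently low frequencies, and also the damping and frequency of the numerical study. Before the crisis, almost every solution in a trapping region has finitely many extreme events. After it, almost every such solution has infinitely many, in clusters that correspond one-to-one to phase slips. The clusters converge to a Poisson process, whose rate we compute. We also identify the chaotic saddle behind the crisis.

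> A driven pendulum can turn almost regularly for a long time and then make a few unusually fast turns. A simulation can record such events, but it cannot show that they recur forever, and a fitted histogram does not predict their rate. Near the rotating separatrix, the speed of each turn is set by the phase of the drive. This phase is confined to a narrow band until a crisis opens a small gap in it. Each passage through the gap causes a phase slip and a cluster of extreme events, and the width of the gap gives their rate.

## I. INTRODUCTION

In a dynamical system, an event is usually called extreme when it exceeds the mean of all events by several standard deviations [1]. A common route to such events is the interior crisis, in which an attractor meets an unstable orbit and suddenly widens [2]. Grebogi et al. [3] used scaling arguments to predict exponential waiting times between the resulting bursts, with a square-root law for the rate in quadratic maps. For forced oscillators, the evidence on extreme events has been mainly numerical, from the Liénard system [4] to recent work on circuits and variable-mass oscillators [5].

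Pal et al. [6] studied the damped pendulum under dc and ac torque. They observed *extreme rotational events* (EREs) near two crises, noticed accompanying phase slips, and fitted exponential distributions at two parameter values. They left open the detection of the chaotic saddle and the reason for the irregular rise of the velocity.

The closest rigorous work is of two kinds. Afraimovich and Shil'nikov [7] introduced the return map for a periodically forced dissipative homoclinic loop. Wang and Ott [8] derived it under a nonresonance condition and obtained strange attractors at high frequency, and related circle maps are studied in Ref. [9]. Separately, escape from interval maps through holes is well understood [10–12]. We know of no earlier proof of a crisis with extreme events for the pendulum equation.

Here we give such a proof. We use the return-map construction of Refs. [7,8], standard coordinates near a saddle [13], Melnikov's integral [14], Misiurewicz's concavity property of densities [15], and the technique of following densities on curves [16]. Our torques differ from those of Ref. [6], and our control parameter is the dc torque instead of the length. The theorem therefore does not certify the particular simulations reported there.

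Section II describes the model. Section III states and proves the theorem, and Sec. IV discusses its scope.

## II. MODEL DESCRIPTION

With mass, length and gravity equal to one, the pendulum of Ref. [6] is
$$\ddot\theta+\gamma\dot\theta=-\sin\theta+\tau'+\tau\sin(\omega t+\phi),\tag{1}$$
where $\tau'$ is the dc torque and $\tau$ the ac torque.

We use a classical fact about the case $\tau=0$ [17]. For $0<\gamma<\gamma^*\approx1.19$, there is a torque $\tau'=I=\sin\theta_e$, with $0<\theta_e<\pi/2$, at which a separatrix $\theta_0(t)$ with velocity $v_0>0$ runs from the saddle $-\pi-\theta_e$ to the saddle $\pi-\theta_e$. The saddle eigenvalues are $\lambda>0$ and $-\Lambda$, where $\Lambda=\lambda+\gamma$ and $\lambda\Lambda=\cos\theta_e$.

The velocity $v_0$ has exactly one critical point, a nondegenerate maximum. Indeed, at a zero of $\dot v_0$ we have $\sin\theta_0<I$, so $\theta_0<\theta_e$, and also $\ddot v_0=-v_0\cos\theta_0$. At the first zero $\ddot v_0\le0$, so $\theta_0\ge-\pi/2$. Equality would give $\ddot v_0=0$ and $\dddot v_0=-v_0^2$, making $\dot v_0$ negative just before. Hence all zeros are strict maxima, and there is only one. We place it at $t=0$ and write $V_0=v_0(0)$.

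The function $w(t)=e^{\gamma t}v_0(t)$ decays exponentially at both ends. Put
$$W=\int_{\mathbb R}w\,dt,\quad M=\int_{\mathbb R}we^{i\omega t}dt,\quad B=\int_{-\infty}^0we^{i\omega t}dt,\quad K=\frac\omega\lambda .\tag{2}$$
Our only condition on the frequency is
$$\operatorname{Im}(M\bar B)=\iint_{s<0<t}w(s)w(t)\sin\omega(t-s)\,ds\,dt>0.\tag{3}$$
It says that $\alpha=\arg(M\bar B)$ lies in $(0,\pi)$.

**Lemma 1.** *For each $\gamma\in(0,\gamma^*)$, condition (3) holds for all sufficiently small $\omega>0$. It also holds for $\gamma=0.75$, $\omega=0.25$, the values of Ref. [6].*

The proof is at the end of Sec. III.

## III. RESULT

*Overview:* We first define the events and state the theorem. We then reduce Eq. (1) to a return map, locate the crisis, and show how it generates EREs and phase slips. The statistics come last.

*Quantification of EREs:* As in Ref. [6], a rotational event is a local maximum of $\dot\theta$ above a fixed cut, which may be any number in $(0,V_0)$. It is an ERE if it exceeds $H_T=\mu+d\sigma$, where $\mu$ and $\sigma$ are the mean and standard deviation of the recorded rotational events. Reference [6] takes $d=6$.

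Set $\kappa=\frac12\min(1,\gamma/\lambda)$ and $b=\tau^\kappa$. Given constants $\eta_*,\tau_*,\delta_0>0$, we write the dc torque as
$$\tau'=I+\tau(1+\eta)\frac{|M|}{W},\qquad \eta=\eta_*-\frac{4\eta_*^2}{K^2}\,\delta,\tag{4}$$
and denote its value at $\delta=0$ by $\tau_c'$. We consider all torques for which, with some positive integer $N$,
$$|K\ln(\tau_*/\tau)-2\pi N|\le b,\qquad b^{1/3}\le|\delta|\le\delta_0.\tag{5}$$
This set has nonempty interior in the $(\tau,\tau')$-plane.

We shall construct an annulus $\mathcal A$ in the extended phase space, to which solutions return once per turn at times $t_n$, and a short arc $J_\delta$ of drive phases. A turn is *laminar* if it starts with phase in $J_\delta$. A *laminar phase* is a maximal run of laminar turns. A *burst* is a maximal run of other turns that follows a laminar phase. The phase difference between pendulum and drive is $\Delta_n=2\pi Nn-\omega t_n$.

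**Theorem.** *Let $0<\gamma<\gamma^*$, assume (3), and let $d>\sqrt2$. There is a sequence of values $\eta_*\to0$, each with constants $\tau_*,\delta_0,\Gamma>0$, for which the following holds. For all torques satisfying (4) and (5), there are $\mathcal A$, $J_\delta$ and a level $H_*$ with these properties.*

**(a)** *No event of a laminar turn exceeds $H_*$. If $\delta<0$, almost every solution starting in $\mathcal A$ is laminar from some turn on.*

**(b)** *If $\delta>0$, almost every solution starting in $\mathcal A$ has infinitely many laminar phases and bursts. Every burst contains at least two consecutive events above $H_*$.*

**(c)** *During a laminar phase, $\Delta_n$ stays within $O(\eta_*)$ of a constant. Across each completed burst, this constant increases by a positive multiple of $2\pi$.*

**(d)** *The return map has a hyperbolic chaotic saddle whose stable set has zero area. It contains the saddle fixed point at the edge of the laminar band.*

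**(e)** *Draw the initial point from a fixed probability density in the coordinates of Lemma 2. Let $s_i$ be the time of the first event above $H_*$ in the $i$th burst, and let $s_0=0$. As $\delta\downarrow0$, uniformly in the allowed $\tau$, any finite number of the variables $R(s_i-s_{i-1})$ converge in law to independent exponential variables of mean one. The rate is*
$$R=\frac{\omega\Gamma\sqrt\delta}{2\pi N}\sim\frac{\Gamma\,\omega}{2\eta_*\ln(1/\tau)}\sqrt{\frac{W(\tau_c'-\tau')}{|M|\,\tau}},\qquad \lim_{\eta_*\to0}\Gamma=\frac{2}{\pi\sqrt3}.\tag{6}$$
*Each of these bursts lasts $O(\ln(1/\delta))$ turns, with probability tending to one.*

**(f)** *In the same limit, compute $H_T$ from the first $\lfloor L/\sqrt\delta\rfloor$ turns, for any fixed $L>0$. Then $(H_T-H_*)/\tau\to0$ in probability. With probability tending to one, no laminar event exceeds $H_T$ and every burst contains at least two events that do.*

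*Reduction to a return map:* The first step expresses the duration and the peak velocity of a turn through the drive phase.

**Lemma 2.** *Let $\eta$ range over a compact subset of $(0,\infty)$. For small $\tau$ there is a section $\mathcal A=\{|z|\le1,\ \psi\in\mathbb R/2\pi\mathbb Z\}$, where $\psi$ is the drive phase plus a constant, whose return map $T$ embeds $\mathcal A$ in itself. With $\psi$ lifted to $\mathbb R$ and a constant $a_0$,*
$$T(z,\psi)=\bigl(0,\ \psi+a_0-K\ln\tau-K\ln(1+\eta-\cos\psi)\bigr)+O(b)\quad\text{in }C^3.\tag{7}$$
*The turn starting at $(z,\psi)$ has one rotational event, of height*
$$V=V_1-\frac{\tau|B|}{V_0}\bigl[\cos(\psi-\alpha)+O(b)\bigr],\tag{8}$$
*where $V_1$ does not depend on $(z,\psi)$.*

*Proof.* The saddle continues to a hyperbolic periodic orbit. Straighten its local invariant manifolds by coordinates $(p,q)$ that depend smoothly on the drive phase and the parameters, and reduce to fixed planar coordinates at $\tau=0$. Then
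$$\dot p=p(\lambda+E_1),\qquad \dot q=q(-\Lambda+E_2),$$
where $E_1,E_2$ vanish at $p=q=\tau=0$.

Replace $p$ by $pe^{k_1(p)+k_2(q)}$, where, at $\tau=0$, $k_1'=-E_1/\dot p$ on the $p$-axis and $k_2'=-E_1/\dot q$ on the $q$-axis. Both quotients are smooth. Change $q$ in the same way. Now each $E_i$ vanishes on both axes when $\tau=0$, so it is a sum of smooth multiples of $pq$ and of $\tau$.

Orient the axes so that the separatrix leaves along $p>0$ and arrives along $q>0$. Fix a small $p_0>0$, and let $\mathcal A$ be the set $p=p_0$, $q=\tau bz$, $|z|\le1$.

Consider first the flight along the separatrix. Let $\varphi$ be the drive phase at the unperturbed peak, and put $F(t)=(1+\eta)|M|/W+\sin(\varphi+\omega t)$. A first-order correction $\tau\theta_1$ obeys $\ddot\theta_1+\gamma\dot\theta_1+\theta_1\cos\theta_0=F$. Hence
$$\frac{d}{dt}\Bigl[e^{\gamma t}(v_0\dot\theta_1-\dot v_0\theta_1)\Bigr]=wF.$$
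The bracket is $w$ times the velocity correction at fixed angle. It vanishes at $-\infty$ on the unstable manifold and at $+\infty$ on the stable manifold. With $\psi=\varphi+\arg M+\pi/2$, the first-order splitting of these manifolds is therefore a positive constant times
$$\tau\int_{\mathbb R}wF\,dt=\tau|M|(1+\eta-\cos\psi).$$
The first-order change of the peak velocity is $\tau\dot\theta_1(0)=(\tau/V_0)\int_{-\infty}^0wF\,dt$. Since $q=O(\tau b)$ on $\mathcal A$, this gives (8). By smooth dependence on the data, the solution reaches $q=p_0$ after a constant time plus $O(\tau)$, with
$$p=p_{\rm in}=k\tau\bigl[1+\eta-\cos\psi+O(b)\bigr],\qquad k>0.$$
Both estimates hold in $C^3$.

Near the saddle, $pq$ decreases because $\Lambda>\lambda$, so $pq=O(\tau)$. In the variables $\ln p$, $\ln q$ and the drive phase, the vector field is thus constant up to terms that are $O(\tau)$ together with their derivatives. The passage takes time $O(\ln(1/\tau))$. By Gronwall's inequality, the flow differs from a translation by $O(\tau\ln(1/\tau))=O(b)$ in $C^3$.

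The solution therefore reaches $p=p_0$ after time $\lambda^{-1}\ln(p_0/p_{\rm in})+O(b)$, with $q=p_0(p_{\rm in}/p_0)^{\Lambda/\lambda}(1+O(b))$. The new $z$ is $O(\tau^{\gamma/\lambda}/b)=O(b)$. This proves (7). ∎

*Generation of EREs:* Consider the circle map
$$f(\psi)=\psi+a-K\ln(1+\eta-\cos\psi).$$
For small $\eta$ it has two critical points: a maximum $c=\eta/K+O(\eta^2)$, and a minimum $c'$ that tends to $\psi_0=2\arctan K$. Define $a(\eta)$ by $f(c')=c$. It has a finite limit as $\eta\to0$. For an integer $j$, introduce $s$ and $x$ by
$$a(\eta)-K\ln\eta=2\pi j+\frac\eta K\Bigl(4s+\frac12\Bigr),\qquad \psi=\frac\eta K(1+4x).$$
By Taylor expansion, $f-2\pi j$ becomes $x\mapsto s-2x^2+O(\eta)$, with all derivatives, on bounded sets.

Let $P$ be the left fixed point of this map and $P'$ its other preimage. Let $D$ be the critical value minus $P'$. For $s-2x^2$ with $s\in[\frac12,2]$, the number $D$ vanishes only at $s=1$, where it changes sign. Since $a(\eta)-K\ln\eta\to\infty$, for each large $j$ the parameter $s$ crosses $[\frac12,2]$ as $\eta$ varies. So there is a value $\eta_*$ with $D=0$. Moreover $\eta_*\to0$ and $s\to1$ as $j\to\infty$.

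Fix $a=a(\eta_*)-2\pi j$, define $x$ using $\eta_*$, and choose $\tau_*$ by $a_0-K\ln\tau_*=a$. Write $f_\delta$ for the map with $\eta$ given by (4), and $g_\delta$ for the same map in the coordinate $x$. We use the same names for points in both coordinates. After subtracting $2\pi N$ from the phase at each turn, we have
$$T=(0,f_\delta)+O(b),\qquad b\le|\delta|^3 .$$
As $\eta_*\to0$,
$$g_\delta(x)\to1+\delta-2x^2\tag{9}$$
with all derivatives on bounded sets. For the limit map $P'=1+\delta/3+O(\delta^2)$, so $D'(0)\to2/3$. At $\delta=0$ the band $J=[P,P']$ is mapped two-to-one onto itself. This is the crisis. The next lemma rules out any other attractor of $f_0$.

**Lemma 3.** *For small $\eta_*$ there are $\nu>1$ and a function $Q$, bounded between positive constants outside $\operatorname{int}J$, such that*
$$Q(\psi)f_0'(\psi)^2\ge\nu\,Q(f_0(\psi))$$
*whenever neither $\psi$ nor $f_0(\psi)$ lies in $\operatorname{int}J$ modulo $2\pi$.*

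*Proof.* Here $o(1)$ refers to $\eta=\eta_*\to0$. Put $y=\psi-c\in(0,2\pi)$ and $\|y\|=\min(y,2\pi-y)$. For a small $y_0$ depending only on $K$, set $Q=\|y\|$ if $\|y\|<y_0$, and $Q=y$ otherwise. The function $G(y)=f_0(c+y)-c+2\pi j$ is nonnegative, with a double zero at $c'-c$. Thus $Q(f_0(\psi))\le\min(G(y),2\pi)$. There are three cases.

(i) Let $\|y\|\le\eta^{3/5}$. In this range $f_0''=-(K/\eta)(1+o(1))$, so $|f_0'|=(K/\eta)\|y\|(1+o(1))$. The image lies to the left of $c$, at distance at most $(K/2\eta)\|y\|^2(1+o(1))<y_0$. Outside $\operatorname{int}J$ we have $\|y\|\ge(4-o(1))\eta/K$. The ratio $Qf_0'^2/(Q\circ f_0)$ is therefore at least $(2-o(1))K\|y\|/\eta\ge8-o(1)$.

(ii) Let $\eta^{3/5}<\|y\|<y_0$. Then $|f_0'|\ge K\|y\|/[2(\eta+\|y\|^2)]$, and
$$Qf_0'^2\ge\frac{K^2}{16}\min(\eta^{-1/5},y_0^{-1})>4\pi .$$

(iii) Let $\|y\|\ge y_0$. Here $G$ converges smoothly to
$$G_0(y)=y-\psi_0-2K\ln\frac{\sin(y/2)}{\sin(\psi_0/2)}.$$
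Strict convexity gives $G_0<|G_0'|\,|y-\psi_0|$ for $y\ne\psi_0$. The function $Ky\cot(y/2)$ decreases and equals $\psi_0$ at $\psi_0$, so
$$y|G_0'|=|y-Ky\cot(y/2)|\ge|y-\psi_0|.$$
Hence $yG_0'^2/G_0>1$. At $\psi_0$ this quotient extends continuously, with value $2\psi_0/\sin\psi_0>1$. Because $G$ also has a nondegenerate double zero, $yG'^2/G$ converges to it uniformly. ∎

Call $|x|<3/4$ the *central arc*, and let $Y$ be its complement in the circle. By (9), every point of $\operatorname{int}J$ reaches the central arc under $f_0$. So the compact set $X$ of points whose $f_0$-orbits stay in $Y$ avoids $\operatorname{int}J$, and it is uniformly expanding by Lemma 3. It contains no interval, since the images of an interval would grow until they covered the circle.

From now on $\eta_*$ is small and fixed. Constants may depend on it, and $o(1)$ refers to $\delta\to0$.

Call a curve *admissible* if it is part of a graph $z=\zeta(\psi)$ over the circle with $\|\zeta\|_{C^3}\le1$. Suppose that along such a curve the phase component of $T$ has derivative of modulus at least $\epsilon\le1$. By the chain rule, the image is a graph of $C^3$ norm $O(b\epsilon^{-5})$. This is $o(1)$ if $\epsilon$ is at least a constant times $|\delta|^{1/2}$. Pieces of the image of length at most $\pi$ then extend to the circle and are admissible.

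**Lemma 4.** *For small $\delta$, almost every orbit of $T$ visits the central arc infinitely often. Also, $X$ has zero length.*

*Proof.* Choose $m$ and a small $\ell$ such that $|(f_0^m)'|>4$ within distance $2\ell$ of $X$. Let $Z$ be the set of points whose $T$-orbits stay over $Y$. By compactness, their phases lie within $o(1)$ of $X$.

Near $X$, the map $T^m$ preserves admissibility and expands admissible curves by at least $3$, with bounded second derivative. So each point of $Z$ has arbitrarily short horizontal neighborhoods that iterates of $T$ map, with uniformly bounded distortion, onto admissible curves of length $\ell$.

Since $X$ is compact and nowhere dense, a fixed fraction of each such curve is at a fixed positive distance from $X$, and hence misses $Z$. Thus $Z$ has no Lebesgue density point on any horizontal circle, and it has zero area. Its preimages under the embedding $T$ also have zero area. The density argument applied to $f_0$ gives the claim for $X$. ∎

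*Proof of (d).* Take the maximal invariant set of $T$ over $Y$. There $T^m$ preserves and expands the cone $|dz|\le|d\psi|$ and has Jacobian $O(b)$, so the set is hyperbolic of saddle type. It contains the continuation of $P$, and its stable set is null by Lemma 4.

The map $f_0$ sends $[c'-2\pi,P]$ monotonically onto $[c-2\pi(j+1),P]$. So two disjoint subarcs of $Y$ each cover a neighborhood of $Y$. This covering persists for $T$ and realizes every sequence of two symbols, which gives positive topological entropy. ∎

To define $H_*$ we need the invariant density of $g_0$ on $J$. Rescale $J$ to $[-1,1]$ and put $x=-\cos\vartheta$. In the variable $\vartheta$, the map has two full branches, with slope of modulus
$$|g_0'|\sqrt{(1-x^2)/(1-g_0^2)}.$$
Cancel the zeros of $1+g_0$ at $\pm1$, and those of $1-g_0$ and $g_0'$ at $c$. What remains is a smooth function of $x$, which tends to $2$ in $C^1$ as $\eta_*\to0$.

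A $C^2$ expanding map with finitely many full branches has a mixing invariant probability with positive continuous density, and the ratio of any two values of the density is bounded by the distortion of the iterates [18]. Here that distortion tends to one. So $g_0$ has a mixing density $h$, which tends to the arcsine law as $\eta_*\to0$. In particular, $h(c)\to1/\pi$.

By (8), the height of an event is an increasing affine function of $u+O(b)$, with slope proportional to $\tau$, where
$$u=\frac{K}{4\eta_*\sin\alpha}\bigl[\cos(\eta_*/K-\alpha)-\cos(\psi-\alpha)\bigr].$$
This is where (3) is used. As $\eta_*\to0$, $u\to-x$ on bounded sets. So the mean $\mu_*$ and standard deviation $\sigma_*$ of $u$ under $h$ tend to $0$ and $1/\sqrt2$. Since $1<d/\sqrt2<d$, for small $\eta_*$ we have
$$\max_Ju<\mu_*+d\sigma_*<\min_{-20d^4\le x\le-d}u.\tag{10}$$
Let $H_*$ be the height corresponding to $u=\mu_*+d\sigma_*$. With $P,P'$ now taken for $g_\delta$, define
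$$J_\delta=[P-\delta|\delta|,\ P'+\delta|\delta|].$$

*Proof of (a).* The first claim follows from (10). For $\delta<0$ we have $g_\delta(J_\delta)\subset[P+3\delta^2,P'-|\delta|/2]$. The error in $T$ is $O(|\delta|^3)$, so the strip over $J_\delta$ is forward invariant. Almost every orbit enters it, by Lemma 4. ∎

Now let $\delta>0$. On an admissible curve over $J_\delta$, the $x$-component of $T$ is a map $g$ that is $C^3$-close to $1-2x^2$. Hence $g''\le-3$, and $g$ has negative Schwarzian derivative. The points that leave $J_\delta$ form two end intervals of length at most $\delta^2$, and a *gap* within $O(\sqrt\delta)$ of $c$. The gap has length $\ell_\delta(1+o(1))$, where
$$\ell_\delta=2\sqrt{2D'(0)\delta/|g_0''(c)|}.$$
On the two remaining intervals $|g'|\ge C^{-1}\sqrt\delta$, and each is mapped onto an admissible curve over all of $J_\delta$. The points that survive $n$ steps therefore form $2^n$ intervals, which we call *cylinders* of depth $n$.

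Lebesgue measure on a cylinder is carried to a density $\rho$ on $J_\delta$, namely the modulus of the derivative of the inverse branch. That branch has positive Schwarzian, which means that $\rho^{-1/2}$ is concave [15]. Consequently
$$|\rho'(x)|\le\frac{2\rho(x)}{\operatorname{dist}(x,\partial J_\delta)}.\tag{11}$$
This inequality passes to sums of such densities. It shows that the values of $\rho$ on the central arc are comparable to each other, and are at most $C\int\rho$.

*Proof of (b).* Start with Lebesgue measure on a horizontal segment over $J_\delta$. By (11), the surviving mass over the central arc at step $n$ is at most $C\delta^{-1/2}$ times the mass lost through the gap at that step. The sum over $n$ is therefore finite. By the Borel–Cantelli lemma, almost every point that stays laminar forever visits the central arc only finitely often. Lemma 4 then shows that the points that stay laminar forever form a null set. The same lemma shows that almost every burst ends.

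An orbit leaving $J_\delta$ is, at most one step later, to the left of $P-\delta^2$ and within $O(\delta)$ of $P$. Its distance from $P$ then at least doubles at each step until $x<-d$. By (9), the first such iterate lies in $[-3d^2,-d]$ and the next in $[-20d^4,-d]$. By (10), both give events above $H_*$. ∎

*Proof of (c).* Up to a constant, $-\Delta_n$ is the lifted phase with $2\pi Nn$ subtracted. During a laminar phase it stays in one lift of $J_\delta$, whose length in $\psi$ is $O(\eta_*)$.

The half-line to the left of this lift is forward invariant. Indeed, its endpoint $P-\delta^2$ is sent below $P-3\delta^2$, and all local maximum values of $f_\delta$ on it are at least $2\pi$ below the critical value in the band. A burst enters this half-line. It can therefore end only in a lift that is lower by a positive multiple of $2\pi$. ∎

*Statistics of EREs:* Define $r$ and $\Gamma$ by $r=h(c)\ell_\delta=\Gamma\sqrt\delta$. As $\eta_*\to0$, we have $h(c)\to1/\pi$, $D'(0)\to2/3$ and $g_0''(c)\to-4$. This gives the limit of $\Gamma$ in (6).

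**Lemma 5.** *Start on an admissible curve over $J_\delta$, with a probability density that is bounded by a fixed constant, supported on the cylinders of a fixed depth $n_0$, and constant on each of them. Let $n_e$ be the first non-laminar turn. Uniformly in these data,*
$$\sup_n\bigl|\Pr(n_e>n)-e^{-rn}\bigr|\to0.$$
*Moreover, for every continuous function $\chi$ of the phase,*
$$r\max_{n\le n_e}\Bigl|\sum_{i<n}\Bigl(\chi(x_i)-\int\chi h\Bigr)\Bigr|\to0\quad\text{in probability}.\tag{12}$$

*Proof.* Let $\rho_n$ be the density of $x_n$ on the event $n_e>n$, and let $\Pi_n=\int\rho_n$. We first show that, for every measurable set $S$,
$$\int_S\rho_n\le C|S|^{1/2}.\tag{13}$$
By domination, we may take the initial density to be uniform.

Consider a survivor with $x_n\in S$ whose last earlier visit to the central arc was at time $n-k$. At the intermediate times it lies first to the right of that arc and then always to the left, and $|g'|\ge2$ there. So on each curve at time $n-k+1$, such points occupy length at most $2^{1-k}|S|$. Since $g''\le-3$, their preimages occupy length at most $C(2^{-k}|S|)^{1/2}$. These preimages are in the central arc, where the density is at most $C$ times the mass of the curve. Summing over curves and over $k$ gives $C|S|^{1/2}$. Survivors with no earlier visit contribute at most $C|S|$. This proves (13).

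By (11) and (13), the densities $\rho_n$ with $n\ge n_0$ lie in a fixed compact subset of $L^1$, and they are uniformly Lipschitz near $c$. By (13), the end intervals carry mass $O(\delta)=o(\ell_\delta)$. Hence, uniformly in $n\ge n_0$,
$$\Pi_n-\Pi_{n+1}=\ell_\delta\bigl(\rho_n(c)+o(1)\bigr).\tag{14}$$

Fix $\varepsilon>0$. Take a continuous $\chi_0\ge0$ of integral one, supported so near $c$ that $\int\chi_0\rho_n$ and $\int\chi_0h$ are within $\varepsilon$ of $\rho_n(c)$ and $h(c)$, respectively. For fixed $m$, the phase component of $T^m$ tends uniformly to $g_0^m$, and the mass lost in $m$ steps tends to zero. So
$$\int\chi_0\,\rho_{n+m}=\int_J(\chi_0\circ g_0^m)\,\rho_n+o(1).$$
By mixing and $L^1$ compactness, one choice of $m$ puts the last integral within $\varepsilon+o(1)$ of $\Pi_n\int\chi_0h$ for all $n\ge n_0$. Equation (14) now gives
$$|\Pi_{n+1}-(1-r)\Pi_n|\le C\varepsilon r\qquad(n\ge n_0+m)$$
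for small $\delta$. Also $\Pi_{n_0+m}\to1$. Summing the recursion yields $|\Pi_n-e^{-rn}|\le C\varepsilon+o(1)$, which is the first claim.

For (12), apply the ergodic theorem to $g_0$ and use (13). For large $m$ and then small $\delta$,
$$\mathbb E\Bigl[\mathbf 1_{n_e>n}\Bigl|\frac1m\sum_{i<m}\chi(x_{n+i})-\int\chi h\Bigr|\Bigr]\le\varepsilon$$
for all $n$. Cut $[0,L/r]$ into blocks of length $m$. The quantity in (12), restricted to $n\le L/r$, then has expectation at most $L\varepsilon+O(mr)$. Finally, $\Pr(n_e>L/r)\to e^{-L}$. Let $\varepsilon\to0$ and then $L\to\infty$. ∎

*Proof of (e).* Call the uniform distribution in phase on an admissible curve a *seed*. Up to an arbitrarily small error in total variation, the initial law is a mixture of seeds with lengths bounded below. We show that this property is reproduced after each exit from the band. In the two steps below, $\varepsilon>0$ is arbitrary, and constants may depend on $\varepsilon$ and on the length bound, but not on $\delta$.

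*Entry.* Since $X$ is null, almost every phase reaches $\operatorname{int}J$ under $f_0$ without first meeting $\partial J$ or a critical point. Thus all but an arbitrarily small part of the circle is covered by finitely many closed intervals, each of which avoids $J$ until it is mapped diffeomorphically into $\operatorname{int}J$. For small $\delta$, this persists for $T$ on every admissible curve.

Apart from mass $\varepsilon$, a seed therefore enters the band within a bounded number of turns, on admissible curves with uniformly Lipschitz densities. The cylinders of depth $n_0$ converge to the monotonicity intervals of $g_0^{n_0}$, which fill $J$ and are short for large $n_0$. So, with a further error $\varepsilon$, the entering law is a mixture of laws covered by Lemma 5.

*Exit.* The probability of leaving through an end interval, or after turn $L/r$, is at most $O(L\sqrt\delta)+e^{-L}+o(1)$. Take $L$ large and discard these orbits. Condition on the exit turn and on the curve from which the exit occurs. By (11), the point is almost uniformly distributed in the gap.

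Discard a fraction $\varepsilon$ of the gap around its critical point and its ends. On the two remaining intervals, $|g'|$ is of order $\sqrt\delta$. Two steps later, each has become an admissible curve to the left of $P$. Its length and its distance from $P$ are of order $\delta$, and its density has logarithmic derivative $O(1/\delta)$.

After $k$ further steps, let $l_k$ be the length of the curve and $e_k$ the distance of its far end from $P$. While $e_k\le1$,
$$\frac{l_{k+1}}{l_k}\ge g_\delta'(P)-Cb,\qquad 3\le\frac{e_{k+1}}{e_k}\le g_\delta'(P)+C\Bigl(e_k+\frac b{e_k}\Bigr).$$
The error terms have bounded sums, so $l_k/e_k$ stays bounded below. After $O(\ln(1/\delta))$ steps $e_k$ first exceeds one, and $l_k$ is then bounded below.

The total expansion is of order $1/\delta$, with bounded distortion, so the final density has bounded logarithmic derivative. Up to error $\varepsilon$, it is again a mixture of seeds with lengths bounded below.

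This last conclusion holds conditionally on the earlier entry and exit times, and Lemma 5 is uniform in the initial data. By induction, the numbers of turns between successive exits, multiplied by $r$, converge jointly to independent exponential variables. The two steps also bound the length of each burst by $O(\ln(1/\delta))=o(1/r)$, apart from a set of arbitrarily small probability. By (7), each turn takes time $(2\pi N+O(1))/\omega$, and $N\to\infty$. This gives $R=\omega r/(2\pi N)$, and (4) and (5) give the second form in (6). ∎

*Proof of (f).* By (e), the number of bursts in the record is bounded in probability, and the fraction of non-laminar turns tends to zero. Apply (12) in each laminar phase, with $\chi=u$ and $\chi=u^2$. The sample mean and standard deviation of the normalized heights then tend in probability to $\mu_*$ and $\sigma_*$. Both claims follow, because the inequalities in (10) are strict. ∎

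*The frequency condition:* It remains to check (3).

*Proof of Lemma 1.* As $\omega\to0$, the integral in (3), divided by $\omega$, tends to $\iint_{s<0<t}w(s)w(t)(t-s)\,ds\,dt>0$. This proves the first claim.

Now let $\gamma=3/4$ and $\omega=1/4$. As a function of the remaining angle $\xi=\pi-\theta_e-\theta_0$, the velocity satisfies
$$v\,\frac{dv}{d\xi}=\gamma v+\sin(\theta_e+\xi)-I.\tag{15}$$
The ratio $v/\xi$ tends to $\Lambda$ as $\xi\to0$, and an interior maximum $k$ of it satisfies $k^2\le\gamma k+\cos\theta_e$. Hence $v\le\Lambda\xi$. Equation (15) also gives $v\ge\gamma\xi$ for $\xi\le\pi-2\theta_e$.

We claim that $\cos\theta_e>1/3$. Integrating (15) over a full turn shows that the mean of $v$ is $I/\gamma$. So $V_0>I/\gamma$, and the peak occurs at a negative angle. At $\theta_0=0$ the velocity $v_1$ is thus decreasing, which means $v_1>I/\gamma$. Integrate (15) up to $\xi_1=\pi-\theta_e$, using $v\le\min(\Lambda\xi,v_1)$:
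$$\tfrac12(1+\gamma/\Lambda)v_1^2-\xi_1(\gamma v_1-I)\le1+\cos\theta_e.$$
Suppose $\cos\theta_e\le1/3$. Then $\Lambda<1.07$, $\xi_1<2$ and $I^2/\gamma^2\ge128/81$. The left side increases with $v_1\ge I/\gamma$, so it exceeds $0.85\cdot128/81>4/3$. This contradiction proves the claim.

It follows that $\lambda>0.31$, $\Lambda>1$ and $\pi-2\theta_e>2/3$. Let $t_e$ be the time at which $\theta_0=\theta_e$. On $[0,t_e]$ the velocity exceeds $1/2$ and the angle covered is less than $\pi-1/3$, so $t_e<5.7$. For $t>t_e$, the function $w$ decreases, $\xi\le\pi e^{-\gamma(t-t_e)}$, and
$$-\frac{\dot w}{w}=\frac{\sin(\theta_e+\xi)-I}{v}\ge\lambda-\frac{\xi}{2\Lambda}.$$
For $t\ge11$ we have $\xi<0.06$, so this decay rate exceeds $\omega$.

Write $\bar B=|B|e^{i\beta}$. Since $w(-s)e^{\gamma s}$ decreases for $s>0$, we have $\operatorname{Im}\bar B>0$. For the same reason, the probability density proportional to $w(-s)$ has first two moments at most $1/\gamma$ and $2/\gamma^2$. Therefore
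$$0<\beta<\tan\beta\le\frac{\omega/\gamma}{1-\omega^2/\gamma^2}=\frac38 .$$

Now $\operatorname{Im}(M\bar B)=|B|\int_0^\infty w\sin(\omega t+\beta)\,dt$. The sine first vanishes at $t_*=(\pi-\beta)/\omega>11$. Since $\omega t_e+\beta<1.8$, the integral over $[0,t_*]$ is at least
$$(1+\cos1.8)\,w(t_*)/\omega>0.77\,w(t_*)/\omega .$$
The next half-period contributes at least
$$-\tfrac12(1+e^{-\pi})\,w(t_*)/\omega>-0.53\,w(t_*)/\omega .$$
The rest is nonnegative because $w$ decreases. This proves (3). ∎

## IV. CONCLUSIONS

We have proved that the pendulum (1) has an interior crisis after which EREs recur forever on almost every solution in a trapping region. The threshold may be placed any fixed number $d>\sqrt2$ of standard deviations above the mean. In place of a fitted distribution, the theorem gives a Poisson limit with the rate (6), and no exceptional dc torques have to be removed from the range (5).

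In this regime, the two questions of Ref. [6] quoted in the Introduction have answers. The chaotic saddle is the hyperbolic set of part (d). The velocity rises because a slip moves the drive phase out of the locked band in the direction in which the peak velocity (8) increases. The theorem also qualifies the exponential law. Every burst contains EREs on consecutive turns, so here the law holds for intervals between clusters and fails for intervals between individual EREs.

The result is asymptotic. The excess velocity of an ERE is of the order of the small ac torque, and we have not computed $\eta_*$ or $\delta_0$. The window $|\delta|<b^{1/3}$ around the crisis is not covered. Part (e) concerns any fixed number of intervals, and makes no claim about an infinite record at fixed parameters. A proof at $\tau=0.4$, $\tau'=0.7167$, where rotations alternate with librations, remains open.

## DATA AVAILABILITY

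This work is analytical and uses no numerical data.
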